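\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CR}[1]{\textsf{\textup{cr}}(#1)}
\newcommand{\V}[1]{|#1|}
\newcommand{\E}[1]{\Vert #1\Vert}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\title{\bf\boldmath The Optimal Bound on the Crossing Number\\ of $K_h$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $K_h$-minor-free graph with $m$ edges and maximum degree $\Delta$ has crossing number $O(h^2\Delta m)$, where the implied constant is absolute. This is best possible in all three parameters simultaneously. Dujmovi\'c, Kawarabayashi, Mohar and Wood found the right bound for fixed $h$, with an unspecified dependence on $h$ that comes from the Graph Minor Structure Theorem. Our theorem is the analogue for crossing numbers of the recently proved separator conjecture of Alon, Seymour and Thomas. The main new tool shows that in an expander, disjoint subgraphs of large treewidth combine into a complete minor much larger than the one that each of them forces alone.
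\end{abstract}

\section{Introduction}
\label{Intro}

Among all drawings of a graph\footnote{Graphs are finite and loopless, and may have parallel edges unless they are called simple. We write $\V{G}$, $\E{G}$, $\Delta(G)$ and $\tw(G)$ for the number of vertices, the number of edges, the maximum degree and the treewidth of $G$. Degrees count parallel edges. For $A\subseteq V(G)$, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. Constants hidden by $O$, $\Omega$ and $\Theta$ are absolute. Logarithms are binary.} $G$ in the plane, consider one with as few crossings as possible. Its number of crossings is the \emph{crossing number} $\CR{G}$. This parameter is basic to graph drawing, discrete geometry and VLSI layout; see \cite{Schaefer} for a survey. Clearly $\CR{G}\leq\E{G}^2$, and cubic expanders attain this bound up to a constant factor \cite{Leighton}. This paper is about how much smaller the crossing number must be when a minor is forbidden.

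For graphs on surfaces\footnote{The \emph{Euler genus} of a closed surface is $2$ minus its Euler characteristic. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. See \cite{MT} for background.} the answer is known. Pach and T\'oth \cite{PT} and B\"or\"oczky, Pach and T\'oth \cite{BPT} showed that bounded genus and bounded degree give a linear crossing number. Djidjev and Vr\v{t}o then obtained a linear dependence on the genus.

\begin{theorem}[\cite{DVrto}]
\label{DV}
If a simple graph $G$ has orientable genus $g$, then $\CR{G}=O(g\,\Delta(G)\,\V{G})$.
\end{theorem}

Wood and Telle \cite{WT} extended the linear bound to bounded-degree graphs that exclude any fixed minor. Their bound is quadratic in the maximum degree. Dujmovi\'c, Kawarabayashi, Mohar and Wood made it linear, which is optimal.

\begin{theorem}[\cite{DKMW}]
\label{DKMW}
There is a function $f$ such that $\CR{G}\leq f(h)\,\Delta(G)\,\V{G}$ for all simple $K_h$-minor-free graphs $G$.
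\end{theorem}

This leaves the role of the excluded minor undetermined. The lower bound in \cite{DKMW} is $f(h)=\Omega(h)$. The upper bound pays for the apices, vortices and clique-sums in the Graph Minor Structure Theorem \cite{RS16}. Gorsky, Seweryn and Wiederrecht \cite{GSW} showed that these have polynomial size, but their bound is $O(h^{2300})$.

The corresponding question for separators was raised in 1990 by Alon, Seymour and Thomas \cite{AST}. They conjectured that $n$-vertex $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. This was recently proved by Conroy, Le and Spalding-Jamieson and, independently, by Lin. Applying their theorem recursively gives the following form.

\begin{theorem}[\cite{CLS,Lin}]
\label{Separator}
There is a constant $c_0\geq1$ such that $\tw(G)+1\leq c_0\,h\sqrt{\V{G}}$ for every $h$ and every non-empty $K_h$-minor-free graph $G$.
\end{theorem}

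Separators alone do not give a linear crossing number. Drawing a graph by recursive separation loses a factor of $\log\V{G}$, and Leighton's mesh of trees \cite{Leighton} shows that this loss is unavoidable in general. Our main result has the dependence on $h$ suggested by Theorem~\ref{Separator}, with no logarithmic factor in any parameter.

\begin{theorem}
\label{main}
There is an absolute constant $c$ such that, for every $h$, every $K_h$-minor-free graph $G$ satisfies
$$\CR{G}\leq c\,h^2\,\Delta(G)\,\E{G}.$$
\end{theorem}

Section~\ref{Lower} gives a matching construction, so the extremal problem is solved up to a constant factor.

\begin{corollary}
\label{Extremal}
Let $h\geq5$, $\Delta\geq3$ and $m\geq6\Delta$. The largest crossing number of a $K_h$-minor-free graph with at most $m$ edges and maximum degree at most $\Delta$ is $\Theta(\min\{m^2,\,h^2\Delta m\})$.
\end{corollary}

Graphs of genus less than about $h^2/12$ have no $K_h$-minor. In this sense Theorem~\ref{main} says that surfaces already account for the worst case, and that apices, vortices and clique-sums cost only a constant factor. Read in the other direction, it says that every graph $G$ with an edge has a complete minor of order $\Omega\big(\sqrt{\CR{G}/(\Delta(G)\E{G})}\big)$. By the bisection inequality of \cite{PSS}, it also strengthens the bounded-degree case of the separator theorem, although our proof uses that theorem.

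For graphs of bounded average degree, the optimal function in Theorem~\ref{DKMW} is thus $\Theta(h^2)$. For all simple graphs, the Kostochka--Thomason bound \cite{Kostochka,Thomason} gives $f(h)=O(h^3\sqrt{\log h})$, and we do not know the exact order of $f$. Wood and Telle \cite{WT} proposed $\sum_v\deg(v)^2$ in place of $\Delta(G)\V{G}$. Our method does not decide whether $\CR{G}=O(h^2\sum_v\deg(v)^2)$.

The proof first reduces Theorem~\ref{main} to the bound $O(h^2\Delta^2n)$ for $n$-vertex graphs (Section~\ref{Partitions}). Section~\ref{Adding} shows that $O(h\Delta\sqrt n)$ edges can be deleted and restored within this budget, and treats surfaces. The rest has two parts.

Suppose first that $n$ is at most a fixed power of $h$. Each level of a recursive separation appears to cost $h^2\Delta^2n$. In Section~\ref{Expanders} we prove that, after a few deletions, the subgraphs at one level compete for a single budget. Roughly, if Theorem~\ref{Separator} forces a $K_s$-minor in each of $q$ disjoint subgraphs, then together they force a complete minor of order $\Omega(s\sqrt q)$. So the cost decays geometrically from level to level (Section~\ref{Small}).

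For larger graphs we use the structure theorem (Section~\ref{Minor}). We apply it only at scales far above its polynomial parameters, where the genus is the only one of them that affects the leading term.

\section{Lower Bounds}
\label{Lower}

We combine the cubic expanders that show Theorem~\ref{Separator} to be tight \cite{AST} with the edge replacement used in \cite{PT,DKMW}.

\begin{lemma}
\label{LowerBound}
For all integers $h\geq5$, $\Delta\geq3$ and $m\geq6\Delta$, there is a simple $K_h$-minor-free graph $G$ with $\V{G}\leq\E{G}\leq m$, $\Delta(G)\leq\Delta$ and $\CR{G}=\Omega(\min\{m^2,h^2\Delta m\})$.
\end{lemma}

\begin{proof}
Put $t:=\lfloor\Delta/3\rfloor$. Let $N$ be the largest even integer with $3N/2<\binom h2$ and $3Nt\leq m$. Then $N\geq6$ and $Nt=\Omega(\min\{m,h^2\Delta\})$. Take a cubic graph $F$ on $N$ vertices with $\CR{F}=\Omega(N^2)$: an expander if $N$ is large \cite{Leighton}, and any non-planar cubic graph otherwise. It has too few edges to have a $K_h$-minor.

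Replace each edge of $F$ by $t$ paths of length two. The resulting graph $F'$ is $K_h$-minor-free and has $3Nt$ edges. In an optimal drawing of $F'$, keep one random path for each edge of $F$. A crossing between paths of different edges survives with probability $t^{-2}$, so $\CR{F'}\geq t^2\,\CR{F}$. Let $G$ consist of $\lfloor m/(3Nt)\rfloor$ disjoint copies of $F'$. Then $\CR{G}=\Omega(Ntm)$.
\end{proof}

Corollary~\ref{Extremal} follows from this lemma, Theorem~\ref{main} and the bound $\CR{G}\leq\E{G}^2$.

\section{Drawings Based on Partitions}
\label{Partitions}

Put $\sigma(G):=\sum_{v\in V(G)}\deg(v)^2$. For $X\subseteq V(G)$, let $d(X)$ be the number of edges with exactly one end in $X$. To \emph{identify} a set of vertices is to replace it by one vertex, deleting loops and keeping parallel edges. The set need not be connected. Let $G\langle X\rangle$ be obtained from $G$ by identifying $V(G)\setminus X$. For a partition $\PP$ of $V(G)$, let $G/\PP$ be obtained by identifying each part.

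\begin{lemma}
\label{Split}
For every graph $G$ and every partition $\PP$ of $V(G)$,
$$\CR{G}\leq\CR{G/\PP}+\sum_{X\in\PP,\ |X|\geq2}\big(\CR{G\langle X\rangle}+d(X)^2\big).$$
\end{lemma}

\begin{proof}
Draw $G/\PP$ and each $G\langle X\rangle$ optimally on separate spheres. For each $X$ in the sum, cut out a small disc around the vertex $X$ of $G/\PP$, and one around the identified vertex of $G\langle X\rangle$. Join the two holes by an annulus. The $d(X)$ severed edges can be reconnected in the annulus so that any two cross at most once.
\end{proof}

The next lemma trades the number of edges for the number of vertices. Its second step is the rounding argument of Lenstra, Shmoys and Tardos \cite{LST}.

\begin{lemma}
\label{Cluster}
Let $G$ be a connected graph with maximum degree $\Delta$ and $m>\Delta$ edges. Then $G$ has a minor $G'$ with $\V{G'}\leq2m/\Delta$, $\Delta(G')\leq5\Delta$ and $\CR{G}\leq\CR{G'}+40\Delta m$.
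\end{lemma}

\begin{proof}
The \emph{volume} of a vertex set is the sum of its degrees. By Lemma~\ref{Split}, identifying the parts of a partition into sets of volume at most $5\Delta$ lowers the crossing number by at most $20\Delta m$. We do this twice.

First take a partition $\PP$ into connected sets of volume at most $2\Delta$, with as few parts as possible. It has at least two parts. Call a part \emph{low} if its volume is at most $\Delta$, and \emph{high} otherwise. There are at most $2m/\Delta$ high parts, and no two low parts are adjacent.

Now work in $G/\PP$. Consider non-negative numbers $f(y,x)$, for adjacent vertices $y$ low and $x$ high, such that $\sum_xf(y,x)=\deg(y)$ for each $y$ and $\sum_yf(y,x)\leq2\Delta$ for each $x$. The edge multiplicities are one solution. A solution with minimal support is supported on a forest, since otherwise we could alternately add and subtract around a cycle. Root each tree at a high vertex. Assign each low vertex to one of its children, or to its parent if it has no child.

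A high vertex receives childless vertices of total degree at most $2\Delta$, and possibly its parent, which has degree at most $\Delta$. Together they form a connected set of volume at most $5\Delta$. Identifying these sets gives $G'$.
\end{proof}

\section{Adding Edges to a Drawing}
\label{Adding}

Deleting a planarising set of edges and then restoring it is a standard way to draw a graph; see \cite{PT,DVrto,CMS}. We need a bound on the cost of restoring the edges in which their number is not multiplied by the size of the graph.

\begin{lemma}
\label{Apex}
Let $z$ be a vertex of degree $s$ in a graph $G$ such that $H:=G-z$ is planar. Then $\CR{G}\leq5\sigma(H)+21s^2$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Embed $H$ in the sphere. For each edge $e=zv$, choose a face $f_e$ incident with $v$. Measure distances between faces in the dual graph, and let $o$ be a face that minimises $\sum_e\dist(o,f_e)$.

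A \emph{zone of level} $j\geq1$ is the set of faces in a component of the subgraph of the dual induced by the faces at distance at least $j$ from $o$. Any two zones are nested or disjoint. A zone $U$ and its complement are both connected in the dual, so $U$ is the set of faces in a disc bounded by a cycle $C_U$ of $H$. Each edge of $C_U$ separates a face of $U$ at distance $j$ from a face at distance $j-1$. Hence these cycles are pairwise edge-disjoint. Put
$$D_U:=\sum_{v\in V(C_U)}\deg_H(v)\qquad\text{and}\qquad s_U:=|\{e:f_e\in U\}|.$$
Call $U$ \emph{crowded} if its level is greater than $s$ and $s_U>10D_U$.

We claim that $s_U\leq\frac23s$ for every crowded zone $U$. Let $j$ be its level, so $D_U<j/10$. Any two faces incident with edges of $C_U$ are at distance at most $D_U$. Move $o$ to a face of $U$ incident with an edge of $C_U$. The distance to $f_e$ drops by at least $j-D_U$ if $f_e\in U$, and rises by at most $j$ otherwise. The choice of $o$ gives $\frac9{10}s_U\leq s-s_U$, which proves the claim.

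Let $U_1,U_2,\dots$ be the maximal crowded zones. Let $X_i$ be the set of vertices in the open disc of $U_i$, and put $V_0:=V(H)\setminus\bigcup_iX_i$. Put $s_i:=s_{U_i}+D_{U_i}\leq1.1s_{U_i}$. Then $d_G(X_i)\leq s_i<s$, and
$$\sum_is_i^2\leq1.21\cdot\tfrac23s\sum_is_{U_i}\leq0.81s^2.$$

Let $G'$ be obtained from $G$ by identifying each non-empty $X_i$. Draw $G'$ as follows. Keep the embedding of $H$ outside the open discs, and place $z$ in $o$. Route each edge $e$ at $z$ along a shortest dual path towards $f_e$, until it reaches its end or enters the disc of some $U_i$. Treat that disc as convex, and draw the at most $s_i$ curves inside it as segments. This creates at most $0.81s^2$ crossings in the discs. Crossings between two edges at $z$ can be ignored, since exchanging initial segments removes them.

Every other crossing is between an edge $e$ at $z$ and the cycle $C_U$ of a zone $U\ni f_e$ that is not properly contained in any $U_i$. There is one crossing for each such pair $(e,U)$. The zones $U_i$ and the zones of level at most $s$ account for at most $s(s+1)$ of them. Any other such zone $U$ is not crowded, so it accounts for $s_U\leq10D_U$, and $V(C_U)\subseteq V_0$. A vertex $v$ lies on at most $\deg_H(v)/2$ of the cycles. Therefore
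$$\CR{G'}\leq5\sum_{v\in V_0}\deg_H(v)^2+3s^2.$$
Each $G\langle X_i\rangle$ is the planar graph $H[X_i]$ plus a vertex of degree at most $s_i$. By Lemma~\ref{Split} and induction, $\CR{G}\leq5\sigma(H)+3s^2+22\cdot0.81s^2\leq5\sigma(H)+21s^2$.
\end{proof}

\begin{lemma}
\label{Insert}
For every graph $G$ and every $F\subseteq E(G)$,
$$\CR{G}=O\big(\CR{G-F}+\sigma(G-F)+|F|^2\big).$$
\end{lemma}

\begin{proof}
Turn the crossings of an optimal drawing of $G-F$ into vertices. This gives a planar graph $H$ with $\sigma(H)=\sigma(G-F)+16\,\CR{G-F}$. Add a vertex $z$ with two edges for each edge of $F$, one to each end, and apply Lemma~\ref{Apex}. To recover a drawing of $G$, reconnect the edges at each added vertex. This costs at most one crossing at each vertex that came from a crossing, and at most $|F|^2$ at $z$.
\end{proof}

Apply Lemma~\ref{Insert} to $G\langle X\rangle$, with $F$ the set of edges at the identified vertex. Then Lemma~\ref{Split} becomes
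\begin{equation}
\label{Parts}
\CR{G}\leq\CR{G/\PP}+\sum_{X\in\PP,\ |X|\geq2}O\big(\CR{G[X]}+\sigma(G[X])+d(X)^2\big).
\end{equation}
The coefficient of $\CR{G/\PP}$ is exactly $1$, so this inequality can be iterated along successive quotients.

Next we prove a version of Theorem~\ref{DV} that uses squared degrees and covers non-orientable surfaces. Djidjev and Venkatesan \cite{DVenk} proved that every $n$-vertex graph of Euler genus $g$ can be made planar by deleting $O(\sqrt{gn})$ vertices; see also \cite{Fans}. We apply this after replacing vertices by grids, as in \cite{PSS}.

\begin{theorem}
\label{Genus}
If $G$ has Euler genus at most $g$, then $\CR{G}=O\big((g+1)\,\sigma(G)\big)$.
\end{theorem}

\begin{proof}
In an embedding of $G$, replace each vertex of degree $d$ by a $d\times d$ grid, and attach its edges in their cyclic order to the tops of the columns. The new graph has $\sigma(G)$ vertices, so it has a planarising vertex set $Z$ of size $O(\sqrt{g\,\sigma(G)})$.

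Put an edge of $G$ in $F$ if, in the grid of one of its ends, $Z$ meets its column or meets every row. Then $|F|\leq|Z|$. In a grid with an intact row, that row and the intact columns form a connected set. So, apart from isolated vertices, $G-F$ is a minor of a planar graph. Now apply Lemma~\ref{Insert}.
\end{proof}

We use this theorem through Leighton's embedding method \cite{Leighton}. A \emph{routing} of $G$ in a graph $\Gamma$ maps each vertex $v$ of $G$ to a vertex $\pi(v)$ of $\Gamma$, and each edge $vw$ to a path from $\pi(v)$ to $\pi(w)$, called its \emph{route}. The \emph{load} $\lambda(x)$ of $x\in V(\Gamma)$ is the number of edges whose route contains $x$.

\begin{lemma}
\label{Routing}
Suppose $G$ has a routing in a graph of Euler genus at most $g$, and put $\Lambda:=\sum_x\lambda(x)^2$. Then $\sigma(G)\leq2\Lambda$ and $\CR{G}=O((g+1)\Lambda)$.
\end{lemma}

\begin{proof}
The vertices mapped to $x$ have degree at most $\lambda(x)$ each, and at most $2\lambda(x)$ in total. This gives the first bound. Thicken the vertices of the embedded host graph to discs and its edges to bands. Draw the edges of $G$ along their routes, parallel in the bands and straight in the discs. This drawing in the surface has at most $\Lambda$ crossings. Turn them into vertices and apply Theorem~\ref{Genus}.
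\end{proof}

\section{Complete Minors in Expanders}
\label{Expanders}

A \emph{separation} of a graph $H$ is a pair $(A,B)$ of sets with union $V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A \emph{bramble} is a family of connected vertex sets, any two of which intersect or are adjacent. Its \emph{order} is the least size of a set that meets every member, and is at most $\tw(H)+1$ \cite{ST}.

For $0<b\leq\V{H}$, call $H$ a \emph{$b$-expander} if $|N(A)|\geq b|A|/\V{H}$ for every $A\subseteq V(H)$ with $|A|\leq\V{H}/2$. The next two lemmas are standard.

\begin{lemma}
\label{Expander}
Let $H$ be a $b$-expander on $n$ vertices.
\begin{enumerate}
\item[\textup{(a)}] If $|U|<b/4$, then $H-U$ has a component $\beta(U)$ with more than $n/2$ vertices, and at most $2|U|n/b$ vertices of $H$ lie outside it. In particular, these components form a bramble of order at least $b/4$.
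\item[\textup{(b)}] There are random paths $P(x,y)$ from $x$ to $y$, for all $x,y\in V(H)$, with the following property. If $x$ and $y$ are independent and uniform, then each vertex lies on $P(x,y)$ with probability $O(\log(2n)/b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If all components had at most $n/2$ vertices, then some union of components would have between $n/4$ and $n/2$ vertices, which forces $|U|\geq b/4$. So $\beta(U)$ exists. By expansion the other components have at most $|U|n/b$ vertices in total, and $|U|\leq|U|n/b$.

(b) We use the approximate max-flow min-cut theorem for vertex capacities \cite{LR,FHL}. It says that if every separation satisfies $|A\cap B|\geq\alpha|A||B|$, then $\Omega(\alpha/\log n)$ units of flow can be sent between every pair of vertices simultaneously, with at most one unit using each vertex. If $|A|\leq|B|$, then expansion applied to $A\setminus B$ gives $2|A\cap B|\geq b|A|/n$. So we may take $\alpha=b/(2n^2)$. Normalising the flow of each pair gives the paths.
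\end{proof}

\begin{lemma}
\label{FindExpander}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[\textup{(a)}] If $\tw(G)\geq w>0$, then some subgraph of $G$ is a $(w/30)$-expander.
\item[\textup{(b)}] If $0<\phi\leq1$, then there is a set $Z$ of at most $\phi n\log n$ vertices such that each component $H$ of $G-Z$ is a $\phi\V{H}$-expander.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a separation $(A,B)$ of an $n_0$-vertex graph \emph{balanced} if $|A\setminus B|$ and $|B\setminus A|$ are at most $2n_0/3$. Dvo\v{r}\'ak and Norin \cite{DN} proved that if every subgraph has a balanced separation of order at most $k$, then the treewidth is at most $15k$. So some subgraph $H_0$, on $n_0$ vertices say, has no balanced separation of order less than $w/15$. In particular $w/15\leq n_0$.

Put $\psi:=w/(20n_0)$ and start with $H:=H_0$. While $H$ has a set $A$ with $|A|\leq\V{H}/2$ and $|N_H(A)|<\psi|A|$, delete $A\cup N_H(A)$. Suppose that $\V{H}$ drops to $2n_0/3$ or less. The first time this happens, the sets $A$ have at most $2n_0/3$ vertices in total. The sets $N_H(A)$ separate them from $H$, giving a balanced separation of order at most $w/20$. This is impossible. So the final graph $H$ has more than $2n_0/3$ vertices, and is a $(w/30)$-expander.

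(b) While some component $H$ has a set $A$ with $|A|\leq\V{H}/2$ and $|N_H(A)|<\phi|A|$, delete $N_H(A)$ and charge $\phi$ to each vertex of $A$. Whenever a vertex is charged, the size of its component is at least halved.
\end{proof}

A \emph{$K_s$-model} is a family of $s$ disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. It is \emph{rooted at} a set $Y$ of $s$ vertices if each branch set contains one vertex of $Y$. The following result goes back to Robertson and Seymour \cite{RS13}; see the section on attached models in \cite{GridRevisited} for a proof of a more general statement.

\begin{theorem}[\cite{RS13,GridRevisited}]
\label{RSRooted}
Let $Y$ be a set of $s$ vertices in a graph $H$, and fix a $K_t$-model in $H$ with $t\geq2s$. Suppose there is no separation $(A,B)$ of order less than $s$ such that $Y\subseteq A$ and $B\setminus A$ contains a branch set. Then $H$ has a $K_s$-model rooted at $Y$.
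\end{theorem}

We combine this with the separator theorem.

\begin{lemma}
\label{Rooted}
Let $H$ be a graph with at most $r$ vertices and a bramble $\BB$ of order greater than $3c_0s\sqrt r$. Let $Y$ be a set of at most $s$ vertices. Suppose that whenever $|U|<|Y|$, some component of $H-U$ meets $Y$ and contains a member of $\BB$. Then $H$ has a $K_{|Y|}$-model rooted at $Y$.
\end{lemma}

\begin{proof}
We use induction on $\V{H}$. By Theorem~\ref{Separator}, $H$ has a $K_{3s}$-model. By Theorem~\ref{RSRooted}, we may assume there is a separation $(A,B)$ of order less than $|Y|$ such that $Y\subseteq A$ and $B\setminus A$ contains a branch set. Choose one of minimum order.

Every branch set meets $B$, so at least $2s$ of them lie in $B\setminus A$. By minimality, Theorem~\ref{RSRooted} applies to these branch sets in $H[B]$, and gives a complete model in $H[B]$ rooted at $A\cap B$. Let $H'$ be $H[A]$ with $A\cap B$ made into a clique. A model in $H'$ rooted at $Y$ then yields one in $H$. Since $\V{H'}<\V{H}$, it remains to check the hypotheses for $H'$.

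Taking $U=A\cap B$ shows that some member of $\BB$ lies in $A\setminus B$. Hence every member of $\BB$ meets $A$. If $X$ is connected in $H$, then $X\cap A$ is connected in $H'$. If two members of $\BB$ both meet $B$, then both meet the clique $A\cap B$; otherwise they intersect or are adjacent within $A$. So $\{X\cap A:X\in\BB\}$ is a bramble of $H'$, and its order is at least that of $\BB$. Finally, let $U\subseteq A$ with $|U|<|Y|$. The component of $H-U$ given by the hypothesis restricts to a connected set of $H'-U$ that meets $Y$ and contains a member of the new bramble.
\end{proof}

We come to the central lemma. For $q=1$ its conclusion is the separator theorem, up to a constant. The plan of using one subgraph for each pair of groups of branch sets comes from work on Hadwiger's conjecture \cite{NPS}, where high connectivity provides the links. Here the links are random paths drawn from a flow, a device used to build minors in \cite{BLR,KL}. From now on, $\eps:=1/100$.

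\begin{lemma}
\label{Budget}
There is an absolute constant $c_1$ such that the following holds for every $a$ and all $h$ sufficiently large in terms of $a$. Let $G$ be a $K_h$-minor-free graph on $n\leq h^a$ vertices that is an $h^{1-\eps}\sqrt n$-expander. Let $r\leq n$ and $w\geq h^{1-\eps}\sqrt n$. If $G$ has $q$ disjoint subgraphs, each with at most $r$ vertices and treewidth at least $w$, then
$$q\,w^2\leq c_1h^2r.$$
\end{lemma}

\begin{proof}
Suppose that $q\,w^2>c_1h^2r$. We build a $K_h$-model.

\medskip\noindent{\bf Parameters.}
Put $b:=w/30$. Each of the $q\geq1$ subgraphs contains a $b$-expander $H$. By Lemma~\ref{Expander}(a) and Theorem~\ref{Separator}, $b\leq4c_0h\sqrt{\V{H}}$. Hence $\V{H}=\Omega(h^{-2\eps}n)$ and $b\leq4c_0h\sqrt r$. Also $n\geq h$, since $w\leq n$. Put
$$s:=\Big\lfloor\frac{b}{100c_0\sqrt r}\Big\rfloor\qquad\text{and}\qquad L:=\Big\lceil\frac{2h}s\Big\rceil.$$
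Then $s=\Omega(h^{1-\eps})$ and $s\leq h/25$. So $2h\leq Ls\leq3h$ and $2\leq L=O(h\sqrt r/w)=O(h^\eps)$. If $c_1$ is large enough, then $\binom L2\leq q$. Thus we have disjoint $b$-expanders $H_e$, one for each $2$-element subset $e$ of $\{1,\dots,L\}$.

Take $Ls$ \emph{indices}, divided into classes $1,\dots,L$ of size $s$. An index \emph{uses} the $L-1$ pairs $e$ that contain its class. Each pair is used by $2s$ indices, and any two indices use a common pair.

\medskip\noindent{\bf Bodies and legs.}
For each index $i$, choose $z_i\in V(G)$ uniformly. Give $i$ two \emph{legs} in $H_e$ for each pair $e$ that it uses. For each such leg $\ell$, choose $x_\ell,y_\ell\in V(H_e)$ uniformly. Use Lemma~\ref{Expander}(b) to choose a path $P_\ell$ in $G$ from $z_i$ to $x_\ell$, and a path $Q_\ell$ in $H_e$ from $x_\ell$ to $y_\ell$. All choices use fresh randomness. The \emph{body} $B_i$ is the union of the vertex sets of the paths $P_\ell$ over the legs of $i$. It is connected. Put $Z:=\bigcup_iB_i$.

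A given vertex lies on $Q_\ell$ with probability $O(h^{\eps-1}n^{-1/2}\log n)$. For $P_\ell$, restricting one end to $H_e$ multiplies this bound by $n/\V{H_e}=O(h^{2\eps})$. A body consists of $O(h^\eps)$ paths, and $\log n\leq a\log h$. So for large $h$, each body and each path $Q_\ell$ contains any given vertex with probability at most
$$\rho:=h^{5\eps-1}n^{-1/2}.$$
Two independent sets of this kind intersect with probability at most $n\rho^2=h^{10\eps-2}$. Distinct bodies are independent, as are distinct paths $Q_\ell$, as are $Q_\ell$ and the body of an index that does not own $\ell$. There are $O(h^{1+\eps})$ legs. So the expected number of intersecting pairs of these three types is $O(h^{12\eps})$.

The expected size of $Z$ is at most $3h^{5\eps}\sqrt n$. Hence the event $\mathcal E$ that $|Z|\leq\sqrt{hn}$ has probability $1-o(1)$. Suppose $\mathcal E$ holds, so that $|Z|<b/8$. For $U\subseteq V(H_e)$ with $|U|<b/8$, let $\beta_e(U)$ be the large component of $H_e-(Z\cup U)$. This set shrinks as $U$ grows. If $|U|\leq2s$, then $|Z\cup U|\leq2\sqrt{hn}$, so $\beta_e(U)$ misses only an $O(h^{\eps-1/2})$ fraction of $H_e$.

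\medskip\noindent{\bf Discarding blocked bodies.}
Let $J$ be a set of indices that use $e$, and let $U\subseteq V(H_e)$. Call $(J,U)$ a \emph{blockage} in $H_e$ if $|U|\leq|J|$ and no body $B_i$ with $i\in J$ has a neighbour in $\beta_e(U)$. Choose a blockage $(J_e,U_e)$ with $|J_e|$ maximum, as a function of the bodies only. Every blockage $(J,U)$ with $J\cap J_e=\emptyset$ has $J=\emptyset$, because $(J\cup J_e,U\cup U_e)$ is also a blockage.

Call a leg $\ell$ of $i$ in $H_e$ \emph{bad} if $Q_\ell$ meets another path $Q_{\ell'}$, or $Q_\ell$ meets a body other than $B_i$, or $y_\ell\notin\beta_e(U_e)$. The vertex $y_\ell$ is independent of the bodies. So, given $\mathcal E$, the expected number of bad legs is $O(h^{12\eps}+h^{1/2+2\eps})$. Fix an outcome in $\mathcal E$ in which the number of bad legs, plus the number of bodies that meet another body, is at most $h$.

Let $\ell$ be a leg in $H_e$ of an index $i\in J_e$, and suppose $\ell$ is not bad. The path $Q_\ell$ starts in $B_i$ and ends in $\beta_e(U_e)$. Its last vertex outside $\beta_e(U_e)$ lies in $Z\cup U_e$. This vertex is not in $B_i$, since $i\in J_e$, and is in no other body. So it is in $U_e$. The paths $Q_\ell$ of such legs are disjoint. If $H_e$ has $k_e$ bad legs, it follows that
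$$2|J_e|-k_e\leq|U_e|\leq|J_e|,$$
and so $|J_e|\leq k_e$. Discard every index that is in some $J_e$ or whose body meets another body. At least $Ls-h\geq h$ indices remain.

\medskip\noindent{\bf Joining the bodies.}
Fix $e$, and let $I_e$ be the set of remaining indices that use $e$. Form $H_e^*$ from $H_e-Z$ by adding, for each $i\in I_e$, a vertex $v_i$ adjacent to the vertices that have a neighbour in $B_i$. Put $Y:=\{v_i:i\in I_e\}$. Then $|Y|\leq2s$ and $\V{H_e^*}\leq3r$. The sets $\beta_e(U)$ form a bramble in $H_e^*$ of order at least $b/8>3c_0(2s)\sqrt{3r}$.

Let $U\subseteq V(H_e^*)$ with $|U|<|Y|$. Put $U_0:=U\setminus Y$ and $J:=\{i\in I_e:v_i\notin U\}$. Then $|U_0|<|J|$ and $J\cap J_e=\emptyset$, so $(J,U_0)$ is not a blockage. Thus some $v_i\notin U$ has a neighbour in $\beta_e(U_0)$. By Lemma~\ref{Rooted}, $H_e^*$ has a complete model rooted at $Y$.

For each remaining index $i$ and each pair $e$ that it uses, add to $B_i$ the branch set of $v_i$ in $H_e^*$, without $v_i$ itself. The resulting sets are connected. They are disjoint, because the graphs $H_e-Z$ are disjoint from each other and from the bodies. They are pairwise adjacent, because any two indices use a common pair. So $G$ has a $K_h$-minor, a contradiction.
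\end{proof}

\section{Graphs of Polynomial Order}
\label{Small}

In this section we prove the main bound for graphs whose order is polynomial in $h$. The first step reduces the order by a factor of $h^\eps$.

\begin{lemma}
\label{Window}
Let $h$ be sufficiently large in terms of $a$. Let $G$ be a $K_h$-minor-free graph with $n$ vertices and maximum degree at most $\Delta$, where $h^2<n\leq h^a$. Then $V(G)$ has a partition $\PP$ into sets of size at most $h^{-\eps}n$ such that
$$\CR{G}=O\Big(h^2\Delta^2n+\sum_{X\in\PP}\CR{G[X]}\Big).$$
\end{lemma}

\begin{proof}
Put $k:=h^\eps$. Apply Lemma~\ref{FindExpander}(b) with $\phi:=h/(\sqrt n\log n)$, obtaining a set $Z$ with $|Z|\leq h\sqrt n$. By Lemma~\ref{Insert}, $\CR{G}=O(\CR{G-Z}+h^2\Delta^2n)$. Each vertex of $Z$ will be a part, as will each component of $G-Z$ with at most $n/k$ vertices.

Let $G'$ be any other component, with $n'>n/k$ vertices. It suffices to partition $V(G')$ so that the claimed bound holds for $G'$ and $n'$. For large $h$ we have $\phi n'\geq h^{1-\eps}\sqrt{n'}$, so Lemma~\ref{Budget} applies to $G'$. In the rest of the proof, $d$ refers to $G'$.

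Build a rooted tree of vertex sets, with root $V(G')$. A set with at most $n'/k$ vertices is a leaf, and any other set $X$ is \emph{internal}. For any non-negative vertex weights, some bag of a tree decomposition leaves only components with at most half of the total weight. Applying this twice gives a set $S_X\subseteq X$ with $|S_X|\leq2(\tw(G'[X])+1)$ such that each component of $G'[X]-S_X$ has at most $|X|/2$ vertices and is incident with at most $d(X)/2$ of the edges leaving $X$. The vertex sets of these components are the children of $X$. The parts of $\PP$ in $G'$ are the leaves and the single vertices of the sets $S_X$.

For a child $Y$ of $X$, write $d(Y)=p_Y+q_Y$, where $p_Y$ counts the edges that leave $X$ and $q_Y$ counts the edges to $S_X$. Then
$$\sum_Yd(Y)^2\leq\tfrac32\sum_Yp_Y^2+3\sum_Yq_Y^2\leq\tfrac34d(X)^2+3\Delta^2|S_X|^2.$$
Put $W:=\sum_X|S_X|^2$, summing over internal sets. Since $d$ is zero at the root, the sum of $d(X)^2$ over the whole tree is at most $12\Delta^2W$.

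Identifying the children of $X$ in $G'\langle X\rangle$ leaves at most $d(X)+\Delta|S_X|$ edges. So Lemma~\ref{Split} gives
$$\CR{G'\langle X\rangle}\leq\big(d(X)+\Delta|S_X|\big)^2+\sum_Y\big(\CR{G'\langle Y\rangle}+d(Y)^2\big).$$
Sum this over the internal sets, and apply Lemma~\ref{Insert} once at each leaf. We obtain
$$\CR{G'}=O\Big(\Delta^2W+\Delta^2n'+\sum_{X\text{ leaf}}\CR{G'[X]}\Big).$$

It remains to show that $W=O(h^2n')$. For $j\geq0$, put $r_j:=2^{-j}n'$, and let $\mathcal L_j$ be the family of internal sets $X$ with $r_j/2<|X|\leq r_j$. Its members are disjoint, so there are fewer than $2^{j+1}$ of them. Also $\mathcal L_j$ is empty unless $2^j<k$. Hence there are $O(k)$ internal sets, and those of treewidth less than $h^{1-\eps}\sqrt{n'}$ contribute $O(h^{2-\eps}n')$ to $W$.

List the treewidths of the other members of $\mathcal L_j$ as $w_1\geq w_2\geq\cdots$. Lemma~\ref{Budget} gives $w_q^2\leq c_1h^2r_j/q$ for each $q$. So these members contribute $O((j+1)2^{-j}h^2n')$. The sum over $j$ is $O(h^2n')$.
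\end{proof}

\begin{theorem}
\label{Polynomial}
For every $a$ there is a constant $c(a)$ such that every $K_h$-minor-free graph $G$ with $n\leq h^a$ vertices and maximum degree at most $\Delta$ satisfies $\CR{G}\leq c(a)\,h^2\Delta^2n$.
\end{theorem}

\begin{proof}
The trivial bound $\CR{G}\leq\Delta^2n^2$ suffices if $n\leq h^2$, or if $h$ is bounded in terms of $a$. Otherwise apply Lemma~\ref{Window} recursively to the parts with more than $h^2$ vertices. The recursion has depth at most $\lceil a/\eps\rceil$, and each level loses an absolute constant factor.
\end{proof}

\section{Excluding a Complete Minor}
\label{Minor}

We now prove Theorem~\ref{main}. A simple graph is \emph{$p$-almost embeddable} in a surface $\Sigma$ if, after deleting at most $p$ vertices called \emph{apices}, it can be written as $T_0\cup T_1\cup\dots\cup T_q$ with $q\leq p$, where:
\begin{itemize}
\item $T_0$ is embedded in $\Sigma$, and the \emph{vortices} $T_1,\dots,T_q$ are pairwise disjoint;
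\item there are discs $D_1,\dots,D_q$ in $\Sigma$ with disjoint interiors, such that $D_i$ meets $T_0$ exactly in the common vertices $u_{i,1},u_{i,2},\dots$ of $T_0$ and $T_i$, which lie on its boundary in this order;
\item $T_i$ has a path decomposition $(Q_{i,1},Q_{i,2},\dots)$, with one bag for each $u_{i,j}$, such that $u_{i,j}\in Q_{i,j}$ and $|Q_{i,j}|\leq p$.
\end{itemize}
The \emph{adhesion} of a tree decomposition is the largest size of the intersection of two adjacent bags. The \emph{torso} of a bag is the simple graph that it induces, with its intersection with each adjacent bag made into a clique. We use the polynomial version of the structure theorem.\footnote{In \cite{GSW} it is phrased with clique-sums and with surfaces in which $K_h$ does not embed. Such surfaces have Euler genus at most $h^2$. The adhesion is polynomial because cliques in the summands have polynomial size \cite{JW}.}

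\begin{theorem}[Gorsky, Seweryn and Wiederrecht \cite{GSW}]
\label{Structure}
There is an integer $a_0\geq2$ such that the following holds for all $h\geq5$, with $p:=h^{a_0}$. Every $K_h$-minor-free graph has a tree decomposition of adhesion at most $p$ in which each torso is $p$-almost embeddable in a surface of Euler genus at most $h^2$.
\end{theorem}

Kawarabayashi and Reed \cite{KR} observed, for separators, that only the genus matters once the graph is large. For drawings the vortices are an obstacle. A vortex can contain a constant fraction of the vertices, and drawing it directly costs a power of $p$ per vertex. We therefore cut a collar around the vortices into cells that are so large that the width of a vortex is no more than their perimeter. The cells are drawn later by Theorem~\ref{Polynomial}. The cutting uses the tree--cotree method, as in \cite{Eppstein,DMW}.

Call a vertex \emph{remote} if neither it nor any of its neighbours lies in a vortex.

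\begin{lemma}
\label{Collar}
Let $p\geq2$. Let $T$ be an $N$-vertex graph that is $p$-almost embeddable, with no apices, in a surface of Euler genus $g\leq p$. Let $J$ be a graph on $V(T)$ whose adjacent vertices are adjacent in $T$. Suppose that in $J$ every vertex has degree at most $p\Delta$, and every vertex that is remote in $T$ has degree at most $4\Delta$. Then there are a set $F$ of $O(p^5\Delta)$ edges of $J$, and a partition $\PP$ of $V(J)$ into sets of size at most $p^5$, such that $J':=(J-F)/\PP$ satisfies
$$\sigma(J')=O(\Delta^2N)\qquad\text{and}\qquad\CR{J'}=O((g+1)\Delta^2N).$$
\end{lemma}

\begin{proof}
Ignore empty vortices. If none remains, use singleton parts and Theorem~\ref{Genus}. Otherwise put $k:=p^2$.

\medskip\noindent{\bf The host graph.}
Start with $T_0$. In each disc $D_i$, add the path $u_{i,1}u_{i,2}\cdots$ and a new vertex, called a \emph{hub}, adjacent to all the vertices $u_{i,j}$. Then add edges, allowing loops, until the graph is connected and every face is a disc with at most three vertices on its boundary. Call the result $\Gamma$. The \emph{depth} of a vertex is its distance in $\Gamma$ from the set of hubs. Vertices of depth at least $3$ are remote.

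Route $J$ in $\Gamma$ as follows. Put $\pi(v):=v$ for $v\in V(T_0)$. Map any other vertex $v$ to some $u_{i,j}$ with $v\in Q_{i,j}$. An edge whose ends are adjacent in $T_0$ is routed along that edge of $T_0$. Any other edge has ends adjacent in a vortex $T_i$, and is routed along $u_{i,1}u_{i,2}\cdots$. An edge whose route contains $u_{i,j}$ has an end in $Q_{i,j}$. So every load is at most $k\Delta$, and the loads at depth at least $3$ are at most $4\Delta$. At most $p$ vertices have the same image under $\pi$.

\medskip\noindent{\bf Decomposing the collar.}
Take a breadth-first search forest of $\Gamma$ rooted at the hubs. The \emph{ray} of a vertex is its path to a hub in this forest. Extend the forest to a spanning tree, and let $\tau$ be a spanning tree of the dual graph that crosses no edge of this tree. By Euler's formula, $g+q-1\leq2p$ edges of $\Gamma$ are neither in the forest nor crossed by $\tau$. Call them \emph{special}.

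Choose an integer $\delta$ with $k<\delta\leq2k$ such that the set $M$ of vertices of depth $\delta$ has size at most $N/k$. Let $Z$ consist of the hubs and the vertices of depth at most $\delta$ on the rays of the ends of special edges. Then $|Z|=O(pk)$. Let $F$ be the set of edges of $J$ whose route meets $Z$. Then $|F|=O(pk^2\Delta)=O(p^5\Delta)$.

Let $K$ be the set of vertices outside $Z$ of depth at most $\delta$. For each face $f$, let $W_f$ be the set of vertices of $K$ on the rays of the vertices of $f$. We claim that these bags, indexed by $\tau$, form a tree decomposition of $\Gamma[K]$. Each edge of $\Gamma[K]$ lies in a bag. For $v\in K$, we have $v\in W_f$ exactly when $f$ is incident with the subtree of the forest rooted at $v$. No special edge has an end in this subtree, since $v\notin Z$. Walk around the subtree, from one side of the parent edge of $v$ to the other. We visit all its incident faces and pass only over edges crossed by $\tau$. This proves the claim. Each bag has total load at most $3(2\cdot k\Delta+2k\cdot4\Delta)=30k\Delta$.

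\medskip\noindent{\bf The cells.}
Give weight $k$ to each vertex of $K\cap M$, and weight $1$ to each other vertex of $K$. The total weight is at most $2N$. Root $\tau$, and place the weight of each vertex on the highest node whose bag contains it. Working upwards, mark a node whenever the weight in its subtree that is not yet at or below a marked node exceeds $k^2$. Then also mark the lowest common ancestor of every two marked nodes. At most $4N/k^2$ nodes are marked. Each component left by deleting them from $\tau$ has weight at most $k^2$ and is adjacent to at most two marked nodes.

Let $S$ be the union of $K\cap M$ and the marked bags. Its total load $\lambda(S)$ is $O(\Delta N/k)$. A \emph{cell} is a component of $\Gamma[K]-S$. The vertices of a cell appear only in the bags of one unmarked component of $\tau$, so a cell has at most $k^2$ vertices. Its neighbours in $\Gamma-Z$ lie in $S$. Each of them is in one of two marked bags, or is one of the at most $k$ vertices of $M$ whose weight lies on that component. So these neighbours have total load at most $64k\Delta$.

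Let $\PP$ consist of the non-empty preimages under $\pi$ of the cells and of the other single vertices of $\Gamma$. Each part has at most $pk^2=p^5$ vertices. The preimages of vertices of $Z$ are isolated in $J'$, and we ignore them. Let $\Gamma'$ be obtained from $\Gamma-Z$ by contracting each cell. It has Euler genus at most $g$, and $J'$ inherits a routing in $\Gamma'$ after walks are shortened to paths.

An edge of $J'$ has its ends in different parts. So if its original route meets a cell, then that route uses an edge from the cell to $S$. Hence each contracted cell has load at most $64k\Delta$, and the cells together have load at most $2\lambda(S)$. Each vertex of $S$ has load at most $k\Delta$, and all other vertices have load at most $4\Delta$. The sum of the squared loads in $\Gamma'$ is therefore at most
$$64k\Delta\cdot3\lambda(S)+16\Delta^2N=O(\Delta^2N).$$
Lemma~\ref{Routing} completes the proof.
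\end{proof}

\begin{theorem}
\label{Vertices}
Every $K_h$-minor-free graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies $\CR{G}=O(h^2\Delta^2n)$.
\end{theorem}

\begin{proof}
We may assume $h\geq5$. Let $p$ be as in Theorem~\ref{Structure}, and put $R:=p^{10}$. Since $a_0$ is an absolute constant, Theorem~\ref{Polynomial} gives the claimed bound for graphs with fewer than $2R$ vertices. So assume $n\geq2R$.

As in \cite{DKMW}, we draw the graph piece by piece along the tree decomposition, with one vertex standing in for each piece below. We make the pieces large enough that the adhesion sets cost nothing significant.

\medskip\noindent{\bf Defining the pieces.}
Root a tree decomposition $(B_t)$ given by Theorem~\ref{Structure}. Let $P_t$ be the intersection of $B_t$ with the parent bag, with $P_t=\emptyset$ at the root. Let $V_t$ be the set of vertices that appear only in bags of the subtree rooted at $t$. Then $N(V_t)\subseteq P_t$, so $d(V_t)\leq p\Delta$.

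We process the nodes from the leaves to the root, identifying some of the sets $V_t$ into \emph{heavy} vertices. Original vertices have weight $1$ and heavy vertices have weight $R$. Write $\wt$ for weight, and call a set \emph{small} if its weight is less than $2R$. On reaching $t$, consider the image of $V_t$ in the current graph. If this image is not small, or if $t$ is the root, call the subgraph $G_t$ that it induces a \emph{piece}, and identify it into a heavy vertex.

Suppose there are $q$ pieces besides the root piece. The pieces have total weight $n+qR$, and this is at least $2qR$. So their total weight is at most $2n$. Every piece has weight at least $R$. A heavy vertex has degree at most $p\Delta$, so every subgraph $H$ of a piece has $\sigma(H)\leq\Delta^2\wt(H)$. Applying \eqref{Parts} at each identification gives
$$\CR{G}=O\Big(\Delta^2n+\sum_{\text{pieces}}\CR{G_t}\Big).$$
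It remains to show that $\CR{G_t}=O(h^2\Delta^2\wt(G_t))$ for each piece.

A small set $X\subseteq V(G_t)$ contains at most one heavy vertex. Its original vertices induce a subgraph of $G$ to which Theorem~\ref{Polynomial} applies. Restoring the edges at the heavy vertex by Lemma~\ref{Insert}, we obtain
\begin{equation}
\label{SmallSet}
\CR{G_t[X]}=O(h^2\Delta^2\wt(X))\qquad\text{for every small set }X.
\end{equation}

\medskip\noindent{\bf Reducing a piece to its torso.}
The vertex set of $G_t$ consists of $B_t\setminus P_t$ and the \emph{branches}, which are the images of the sets $V_{t'}$ for the children $t'$ of $t$. Every branch is small, and no two branches are adjacent. The neighbours of a branch form a clique of size at most $p$ in the torso of $B_t$.

Let $A$ be the set of apices of the torso, and let $T$ be the torso minus $A$, with embedded part $T_0$. Then $\V{T}\leq\wt(G_t)+p\leq2\wt(G_t)$. Let $A'$ be the vertex set of a maximal family of disjoint copies of $K_5$ in $T_0$. Euler genus is additive over components \cite{MT}, so $|A'|\leq5h^2$. Let $F_1$ be the set of edges of $G_t$ with an end in $A\cup A'$. Then $|F_1|\leq6p\Delta$.

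Work in $G_t-F_1$. Set aside the vertices of $A$, which are now isolated, and the branches with no neighbour, which can be drawn separately by \eqref{SmallSet}. For each other branch, choose as its \emph{anchor} a neighbour that receives the most edges from it. Identify each anchor with all the branches anchored at it, and add the vertices of $P_t\setminus A$ as isolated vertices. This gives a graph $J$ on $V(T)$ whose adjacent vertices are adjacent in $T$.

Suppose each branch anchored at $u$ has at most $\omega$ neighbours, where $\omega\geq1$. Such a branch sends at most $\omega-1$ times as many edges to other vertices as it sends to $u$. So $\deg_J(u)\leq\omega\Delta$. We may always take $\omega=p$. If $u$ is remote, then the neighbours of such a branch form a clique of $T_0-A'$, so we may take $\omega=4$. Thus Lemma~\ref{Collar} applies to $J$. Let $F_2$, $\PP$ and $J'$ be the edge set, partition and quotient that it provides.

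\medskip\noindent{\bf Drawing a piece.}
Put $G':=G_t-(F_1\cup F_2)$. For $Y\in\PP$, let $Y^+$ consist of the vertices of $G_t$ in $Y$ and the branches anchored at them. We claim that
\begin{equation}
\label{Cell}
\CR{G'[Y^+]}=O(h^2\Delta^2\wt(Y^+)).
\end{equation}
If $Y^+$ is small, this follows from \eqref{SmallSet}. Otherwise, delete the at most $p^5\Delta$ edges incident with $Y$. What remains is a disjoint union of branches and isolated vertices. Apply \eqref{SmallSet} to each branch, and restore the edges by Lemma~\ref{Insert}. This proves \eqref{Cell}, since $(p^5\Delta)^2=R\Delta^2\leq\Delta^2\wt(Y^+)$.

Apart from isolated vertices and the branches set aside, identifying the sets $Y^+$ in $G'$ gives $J'$. So $\sum_Yd_{G'}(Y^+)^2=\sigma(J')$. By \eqref{Parts}, \eqref{Cell} and Lemma~\ref{Collar},
$$\CR{G'}=O\big(\CR{J'}+\sigma(J')+h^2\Delta^2\wt(G_t)\big)=O(h^2\Delta^2\wt(G_t)).$$
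Finally, $|F_1\cup F_2|^2=O(R\Delta^2)=O(\Delta^2\wt(G_t))$. So Lemma~\ref{Insert} gives the same bound for $G_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is connected. Put $\Delta:=\Delta(G)$ and $m:=\E{G}$. If $m\leq\Delta$, then $\CR{G}\leq m^2\leq\Delta m$. Otherwise let $G'$ be the minor given by Lemma~\ref{Cluster}. It is $K_h$-minor-free, so Theorem~\ref{Vertices} gives
$$\CR{G}\leq\CR{G'}+40\Delta m=O\big(h^2(5\Delta)^2\cdot2m/\Delta+\Delta m\big)=O(h^2\Delta m).\qedhere$$
\end{proof}

\end{document}
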